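# Rational rogue waves as a limiting behavior of multi-breathers: sharp estimates uniform in the order

Claude

*Autonomous unpublished manuscript*

## Abstract

This article quantifies the degeneration of breather and finite-gap solutions of the focusing nonlinear Schrödinger (NLS) equation into rational rogue waves. Consider the in-phase solution whose $2N+1$ upper branch points $E_j$ lie within a distance $\delta$ of $i$, and put $K=1+(|x|+|t|)/(2N+1)$. We prove that it differs from the fundamental rogue wave of order $N$ by at most $CK\sum_j|E_j-i|$ wherever $\delta K^2\le 1/C$. The constant $C$ does not depend on $N$. The rate, the weight $K$, and the region of validity are optimal, up to absolute constants, for every $N\ge1$. The estimate extends to polynomial phase shifts and improves when power sums of the $E_j-i$ vanish. In particular, in-phase Akhmediev breathers with frequencies $\nu_1,\dots,\nu_N$ approach the rogue wave on regions of size proportional to $N$ if and only if $\sum_j\nu_j^2\to0$, even when $N\to\infty$.

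**Keywords:** nonlinear Schrödinger equation, Kuznetsov-Ma breather, Akhmediev soliton, Peregrine soliton, higher-order rogue waves, finite-gap solutions, isomonodromic deformation

## 1 Introduction

The focusing NLS equation has three classical solutions on a plane-wave background. The time-periodic breather was found by Kuznetsov, Kawata and Inoue, and Ma in the late 1970s [1–3]. Peregrine obtained the rational solution in 1983 [4], and the space-periodic breather is due to Akhmediev and co-workers [5]. Karjanto gave an $\epsilon$-$\delta$ treatment of the fact that both periodic breathers tend to the Peregrine soliton as their periods grow [6]. This limit cannot be uniform in the plane, because the peaks of a periodic breather recur. A quantitative version must therefore specify both an error and a region.

The limit has an analog at every order. Dubard et al. constructed multi-rogue waves in 2010 [7]. Guo, Ling, and Liu derived them from a generalized Darboux transformation [8], and Ohta and Yang by the bilinear method [9]. Kedziora et al. classified the patterns that arise as zero-frequency limits of shifted multi-breathers [10], and Wang et al. studied the limit as a double degeneration of eigenvalues [11]. Chin et al. determined the peak height of in-phase Akhmediev breathers [12], while Bertola and Tovbis found the maximal amplitude of finite-gap solutions [13]. The degenerations in these works are taken at a fixed order $N$.

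Large orders have been studied by Riemann-Hilbert methods. Starting from the robust inverse scattering transform [14], Bilman, Ling, and Miller found the near-field limit of the fundamental rogue waves [15]. Bilman and Miller described their far field, where $x$ and $t$ are proportional to $N$ [16], and extended the near-field limit to general backgrounds [17]. Recently, Gkogkou, Mazzuca, and McLaughlin proved near-field limits for extremal solitons with random eigenvalues [18]. The near-field results concern $q/N$ on the shrinking region $x=O(N^{-1})$, $t=O(N^{-2})$. To our knowledge, no bound for the difference between a multi-breather and its limiting rogue wave has been given that is uniform in $N$, or that holds on a region of optimal size.

The purpose of this article is to prove such a bound. We use the Riemann-Hilbert representation of [14, 16] with the branch points separated. We also use the classical equations of isomonodromic deformation [19]; a differential equation in the spectral variable was applied to rogue waves in [15]. The new step is an estimate for the squared eigenfunctions near the branch points that is independent of the order.

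Section 2 introduces the solutions. Section 3 states and proves the main theorem. Section 4 shows that it is optimal and applies it to explicit families, and Section 5 concludes.

## 2 Exact solutions of the NLS equation

We work with
$$
iq_t+q_{xx}+2|q|^2q=0. \tag{1}
$$
Throughout, $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$. An asterisk denotes the conjugate transpose, and matrices carry the operator norm.

### 2.1 The Kuznetsov-Ma, Akhmediev, and Peregrine breathers

For $\mu>0$ and $0<\nu<2$, let $\rho=\mu\sqrt{4+\mu^2}$ and $\sigma=\nu\sqrt{4-\nu^2}$. The three breathers are
$$
q_{\rm M}=e^{2it}\left(\frac{\mu^2\cos\rho t+i\rho\sin\rho t}{\sqrt{4+\mu^2}\cosh\mu x-2\cos\rho t}-1\right),
$$
$$
q_{\rm A}=e^{2it}\left(\frac{\nu^2\cosh\sigma t+i\sigma\sinh\sigma t}{2\cosh\sigma t-\sqrt{4-\nu^2}\cos\nu x}-1\right),\qquad
q_{\rm P}=e^{2it}\left(\frac{4(1+4it)}{1+4x^2+16t^2}-1\right).
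$$
Our $q_{\rm M}$ is the negative of the formula printed in [6], which tends to $-q_{\rm P}$. The amplitude amplification factors (AF) are the values at the origin: $1+\sqrt{4+\mu^2}$, $1+\sqrt{4-\nu^2}$, and $3$.

### 2.2 Solutions with prescribed branch points

Let $E=(E_1,\dots,E_n)$ be a list of points in the upper half-plane, with repetitions allowed. Let $\varphi(\lambda)$ be a polynomial with real coefficients. It encodes the phases, and we call a solution *in-phase* when $\varphi=0$. For large $|\lambda|$, define
$$
g=\frac14\sum_{j=1}^n\log\frac{\lambda-E_j}{\lambda-\bar E_j},\qquad \chi=\sqrt{\lambda^2+1},\qquad \theta=\lambda x+2\lambda^2t+[\chi\varphi]_+ .
$$
Here $g(\infty)=0$, $\chi\sim\lambda$, and $[\,\cdot\,]_+$ is the polynomial part at infinity.

**Lemma 1.** *For each $(x,t)\in\mathbb R^2$ there is a unique entire $2\times2$ matrix function $\Phi(\lambda)$ such that*
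$$
M:=\Phi\,e^{g\sigma_1}e^{i\theta\sigma_3}=I+M_1\lambda^{-1}+O(\lambda^{-2}),\qquad\lambda\to\infty. \tag{2}
$$
*It depends smoothly on $(x,t,E)$ and satisfies $\det\Phi=1$ and $\Phi(\bar\lambda)^*=\Phi(\lambda)^{-1}$. The function $q_E=2i(M_1)_{12}$ solves (1).*

*Proof.* Condition (2) is a Riemann-Hilbert problem on a large circle, with interior unknown $\Phi$, exterior unknown $M$, and jump $J=e^{g\sigma_1}e^{i\theta\sigma_3}$. The formula $\Phi=MJ^{-1}$ continues an interior solution to the whole plane. Since $\det J=1$, the problem is Fredholm of index zero [20].

We have $J(\bar\lambda)^*=J(\lambda)^{-1}$, so $\Phi(\lambda)\Phi(\bar\lambda)^*=M(\lambda)M(\bar\lambda)^*$ near infinity. If $M(\infty)=0$, this entire function vanishes by Liouville's theorem. Then $\Phi=0$ on the real axis, and hence everywhere. The problem is therefore uniquely solvable, with smooth dependence on parameters. When $M(\infty)=I$, Liouville's theorem gives the symmetry and the determinant.

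Finally, the standard dressing argument [16, 21] shows that $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ form the Zakharov-Shabat pair of (1), with $(\Phi_x\Phi^{-1})_{12}=q_E$. ∎

Let $p=\prod_j(\lambda-E_j)(\lambda-\bar E_j)$. The functions $\sqrt p\,e^{\pm2g}$ are polynomials. Hence $\sqrt p\,M\sigma_3M^{-1}=\Phi\sqrt p\,e^{2g\sigma_1}\sigma_3\Phi^{-1}$ is a polynomial solution of the Lax equations whose square is $pI$. For distinct $E_j$, this means that $q_E$ is a finite-gap solution of genus $n-1$ with branch points $E_j,\bar E_j$.

In-phase solutions have two further properties. First, $\Phi=I$ at $x=t=0$, so
$$
q_E(0,0)=\sum_j\operatorname{Im}E_j, \tag{3}
$$
which is the maximal amplitude found in [13]. Second, for $a>0$ and $b\in\mathbb R$, the substitution $\lambda\mapsto a\lambda+b$ in (2) gives
$$
q_{aE+b}(x,t)=a\,e^{-2i(bx+2b^2t)}\,q_E\big(a(x+4bt),a^2t\big). \tag{4}
$$

### 2.3 Multi-breathers and rational rogue waves

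For $E=(i)$, the solution of (2) is
$$
\Psi=e^{it\sigma_3}e^{\tau U},\qquad \tau=x+2\lambda t+\varphi(\lambda),\qquad U=\begin{pmatrix}-i\lambda&1\\-1&i\lambda\end{pmatrix}. \tag{5}
$$
Indeed, $U=-i\chi\,e^{g\sigma_1}\sigma_3e^{-g\sigma_1}$ and $\chi\tau-\theta=t+O(\lambda^{-1})$. The corresponding potential is the plane wave $e^{2it}$.

Appending a repeated point to $E$ is a Darboux transformation. Let $\mathbf c=(1,1)^T$.

**Lemma 2.** *Let $\operatorname{Im}\kappa>0$ and $b_\kappa=(\lambda-\kappa)/(\lambda-\bar\kappa)$. Let $P$ and $P_0$ be the orthogonal projectors onto $\Phi(\kappa)\mathbf c$ and $\mathbf c$, and put $D=I+(b_\kappa-1)P$ and $D_0=I+(b_\kappa-1)P_0$. The solution of (2) for the list $(E,\kappa,\kappa)$ is $D\Phi D_0^{-1}$, and*
$$
q_{(E,\kappa,\kappa)}=q_E+4(\operatorname{Im}\kappa)P_{12}. \tag{6}
$$

*Proof.* The matrix $D\Phi D_0^{-1}$ has no pole at $\kappa$, because $(I-P)\Phi(\kappa)P_0=0$. It has determinant one and the symmetry of Lemma 1, so it has no pole at $\bar\kappa$ either. Appending $(\kappa,\kappa)$ multiplies $e^{g\sigma_1}$ by $b_\kappa^{-1/2}D_0$. Thus $M$ becomes $b_\kappa^{-1/2}DM$, which tends to $I$. Its $\lambda^{-1}$ coefficient gives (6). ∎

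From now on, $n=2N+1$.

The list $E=(i,\kappa_1,\kappa_1,\dots,\kappa_N,\kappa_N)$, with distinct $\kappa_j\ne i$, gives the usual $N$-breather. Its $j$th component has the complex shift $\varphi(\kappa_j)$. By interpolation, any $N$ shifts can be realized with $\deg\varphi\le2N-1$. A component is of Akhmediev type if $\kappa_j=i\sqrt{1-\nu_j^2/4}$, and of Kuznetsov-Ma type if $\kappa_j=i\sqrt{1+\mu_j^2/4}$.

For example, take $N=1$, $\varphi=0$, and $\kappa=i\beta$ with $\beta=\sqrt{1-\nu^2/4}$. Then (5) yields
$$
P_{12}=e^{2it}\,\frac{\cos\nu x-\beta\cosh\sigma t+\frac{i\nu}{2}\sinh\sigma t}{2(\cosh\sigma t-\beta\cos\nu x)},
$$
and (6) is $q_{\rm A}$. Analytic continuation in $\beta$ gives $q_{\rm P}$ at $\beta=1$ and $q_{\rm M}$ at $\beta=\sqrt{1+\mu^2/4}$.

We write $q_N$ for the solution with $E_1=\dots=E_n=i$. It results from $N$ Darboux steps at the branch point, so it is the rational rogue wave of order $N$ [8, 14]. Its internal parameters are given by the Taylor coefficients of $\varphi$ at $i$. For $\varphi=0$ it is the fundamental rogue wave, equal to $(-1)^Ne^{2it}\psi_N(x,2t)$ in the notation of [16]. In that case $e^{-2it}q_N$ is rational and, as stated in [16, Section 1],
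$$
e^{-2it}q_N(x,t)\to(-1)^N\qquad\text{as } |x|+|t|\to\infty. \tag{7}
$$

## 3 Limiting behavior

Put $\|\varphi\|=\max_{[-1,1]}(|\varphi|+|\varphi'|)$ and
$$
\zeta_j=E_j-i,\qquad \delta=\max_j|\zeta_j|,\qquad \Delta=\sum_j|\zeta_j|,\qquad K=1+\frac{|x|+|t|+\|\varphi\|}{n}.
$$
We compare $q_E$ and $q_N$ with the same $\varphi$.

**Theorem 1.** *For each $d\ge1$ there is a constant $C$, depending only on $d$, with the following property. Let $N\ge0$, let $E$ be any list of $n=2N+1$ points in the upper half-plane, and let $\deg\varphi\le d$. At every point $(x,t)$ where $C\delta K^2\le1$,*
$$
|q_E(x,t)-q_N(x,t)|\le CK\Delta. \tag{8}
$$
*If, in addition, $\sum_j\zeta_j^{\,l}=0$ for $1\le l<m$, then at the same points*
$$
|q_E(x,t)-q_N(x,t)|\le C^mK^{2m-1}\sum_j|\zeta_j|^m. \tag{9}
$$
*In particular, $C$ is an absolute constant for in-phase solutions.*

The proof moves the branch points from $i$ to $E_j$ along straight lines. The derivative of the potential along this path is a sum of squared eigenfunctions. These are also the residues of a linear system in $\lambda$, whose coefficient matrix has size $O(nK)$ on $[-1,1]$. There are $n$ nearly equal residues near $i$, so each is $O(K)$.

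The following lemma keeps the residues nearly equal. The oddness of $n$ enters here.

**Lemma 3.** *Let $n$ be odd, $0<\eta\le1/100$, $0<r_0\le r/500$, and $|z_j|\le r_0/2$ for $1\le j\le n$. Put $f=\frac14\sum_j(\zeta-z_j)^{-1}$. Let a matrix $Z$ with $\det Z=1$ and a scalar $f_0$ be holomorphic on $|\zeta|\le r$, and let $S=Z\sigma_3Z^{-1}$. Suppose that*
$$
Z'=(f\sigma_3+B)Z-(f+f_0)Z\sigma_3,\qquad \operatorname{tr}B=0,\qquad\|\zeta B\|\le n\eta
$$
*on $r_0\le|\zeta|\le r$, and that $\|S-\sigma_3\|\le\eta$ on $|\zeta|\le r_0$. Then $\|S-\sigma_3\|\le13\eta$ on $|\zeta|\le r/8$.*

*Proof.* Let $u,v$ be the columns of $Z$, and put $h=u_2/u_1$, $k=u_1v_1$, and $\alpha=f+B_{11}$. Since $u_1v_2=1+hk$, direct calculation gives
$$
S=\begin{pmatrix}1+2hk&-2k\\2h(1+hk)&-1-2hk\end{pmatrix}, \tag{10}
$$
$$
h'=B_{21}-2\alpha h-B_{12}h^2,\qquad k'=\gamma k+B_{12}, \tag{11}
$$
where
$$
\gamma=2(\alpha+B_{12}h)=2u_1'/u_1+2f+2f_0. \tag{12}
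$$

We first bound $h$. On $|\zeta|\le r_0$, the relation $Su=u$ reads $(1-S_{22})u_2=S_{21}u_1$ in its second component. Hence $u_1\ne0$ and $|h|\le\eta$ there.

For $|\zeta|\ge r_0$ we have $|z_j/\zeta|\le1/2$, so $\operatorname{Re}(2\zeta f)\ge n/3$. Along an outgoing ray, (11) gives
$$
\frac{d|h|}{d\log|\zeta|}\le n\eta(1+|h|^2)-\Big(\frac n3-2n\eta\Big)|h|.
$$
At $|h|=4\eta$ the right-hand side equals $n\eta(-\frac13+8\eta+16\eta^2)$, which is negative. Therefore $|h|<4\eta$ and $u_1\neq0$ on the whole disk $|\zeta|\le r$.

We next bound $k$. Since $u_1$ has no zeros, (12) shows that the integral of $\gamma$ around $|\zeta|=r$ is $n\pi i$. Because $n$ is odd, a nonzero solution of $y'=\gamma y$ changes sign after one circuit.

On $r/8\le|\zeta|\le r$ we have $|z_j/\zeta|\le0.008$, and thus
$$
|\zeta\gamma-n/2|\le n(0.005+2\eta+8\eta^2)\le n/30. \tag{13}
$$
Fix $\zeta$ with $|\zeta|=r/8$. Let $\Gamma$ run radially from $\zeta$ to $8\zeta$, once around the circle of radius $r$, and radially back. The function $k$ is single-valued and $(k/y)'=B_{12}/y$, so
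$$
-2k(\zeta)=\int_\Gamma\frac{y(\zeta)}{y(\xi)}\,B_{12}(\xi)\,d\xi .
$$
On the radial parts, (13) gives $|y(\zeta)/y(\xi)|\le|\zeta/\xi|^{n/3}$. Each of them contributes at most $n\eta\int_1^\infty w^{-n/3-1}dw=3\eta$. On the circle, (13) gives
$$
|y(\zeta)/y(\xi)|\le8^{-n/3}e^{2\pi n/30}\le e^{-0.4n}.
$$
The circle therefore contributes at most $2\pi n\eta e^{-0.4n}\le6\eta$.

It follows that $|k|\le6\eta$ on $|\zeta|=r/8$, and inside by the maximum principle. Now (10) gives $\|S-\sigma_3\|\le48\eta^2+12\eta\le13\eta$. ∎

*Proof of Theorem 1.* Fix $(x,t)$ and assume $\delta>0$. By equivalence of norms in finite dimensions, there is $C_0=C_0(d)\ge1$ such that
$$
\max_{|\lambda|\le2}\|\mathcal P(\lambda)\|+4\|R_+\|\le C_0\max_{\lambda\in[-1,1]}\Big\|\mathcal P(\lambda)+\frac{R_+}{\lambda-i}+\frac{R_-}{\lambda+i}\Big\| \tag{14}
$$
for all matrix polynomials $\mathcal P$ of degree at most $d$ and all matrices $R_\pm$. Set
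$$
\eta=\frac1{100C_0},\qquad r=\frac{\eta}{144C_0^2K^2},\qquad C=10^8C_0^3 .
$$
The hypothesis $C\delta K^2\le1$ implies $\delta\le r/1000\le\eta$. The argument has four parts.

**Part 1: the deformation equations.** For $0\le s\le1$, let $\Phi$, $M$, and $q$ correspond to the points $E_j(s)=i+s\zeta_j$. A dot denotes $\partial_s$ and a prime denotes $\partial_\lambda$. Define
$$
W(\lambda)=\Phi\sigma_1\Phi^{-1},\qquad W_j=W(E_j(s)).
$$
The function $W$ is entire, with $W^2=I$ and $W(\bar\lambda)=W(\lambda)^*$.

Let $Y=\Phi e^{g\sigma_1}=Me^{-i\theta\sigma_3}$. Then
$$
X:=\dot YY^{-1}=\dot\Phi\Phi^{-1}+\dot gW=\dot MM^{-1},
$$
$$
A:=Y'Y^{-1}=\Phi'\Phi^{-1}+g'W=M'M^{-1}-i\theta'M\sigma_3M^{-1}.
$$
The middle expressions are meromorphic in $\mathbb C$, with at most simple poles at $E_j(s)$ and $\overline{E_j(s)}$. The last expressions show that $X=O(\lambda^{-1})$ and $A=O(\lambda^d)$ at infinity. Hence
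$$
X=-\frac14\sum_j\left(\frac{\zeta_jW_j}{\lambda-E_j(s)}-\frac{\bar\zeta_jW_j^*}{\lambda-\overline{E_j(s)}}\right), \tag{15}
$$
$$
A=\mathcal P(\lambda)+\frac14\sum_j\left(\frac{W_j}{\lambda-E_j(s)}-\frac{W_j^*}{\lambda-\overline{E_j(s)}}\right), \tag{16}
$$
where $\mathcal P$ is a polynomial of degree at most $d$. These formulas also hold when some of the points coincide.

We have $\operatorname{tr}A=0$, and cross-differentiation gives $\dot A=X'+[X,A]$. The $\lambda^{-1}$ coefficient of $X$ is $\dot M_1$, so
$$
|\dot q|\le\Big\|\sum_j\zeta_jW_j\Big\|. \tag{17}
$$

We measure $W$ in a basis that diagonalizes $W(i)$. Put $\omega(s)=\|W(i)\|\ge1$ and
$$
H=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad G=\Phi(i)H\operatorname{diag}(\ell,\ell^{-1}).
$$
Here $\ell>0$ is chosen so that the columns $G_1,G_2$ have equal length. Then $G$ is continuous in $s$, $\det G=1$, and $G^{-1}W(i)G=\sigma_3$. The rank-one matrix $\frac12(I+W(i))$ has norm $|G_1||G_2|$. Consequently,
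$$
\|G\|\,\|G^{-1}\|=\|G\|^2\le2|G_1||G_2|\le2\omega. \tag{18}
$$
Write $\zeta=\lambda-i$ and $S=G^{-1}WG$, and define
$$
F(s)=\max_{|\zeta|\le2s\delta}\|S-\sigma_3\|.
$$
This function is continuous and $F(0)=0$. Let $s_*\in(0,1]$ be the largest number such that $F\le\eta$ on $[0,s_*]$, and put $\Omega=\max_{[0,s_*]}\omega$. On this interval, (18) gives
$$
\|W_j-W(i)\|\le2\eta\omega,\qquad\|W_j\|\le2\omega. \tag{19}
$$

**Part 2: a bound from the real axis.** Let $\lambda\in[-1,1]$. At $s=0$, Lemma 2 expresses $\Phi$ as a product of $\Psi$ and $2N$ Darboux factors or their inverses. All of these are unitary, and each of the $2N$ factors has a derivative of norm $|b_i'|\le2$.

The matrix $\tau U$ in (5) is anti-Hermitian, so Duhamel's formula gives
$$
\|\Psi'\|\le\|(\tau U)'\|\le|\tau|+\sqrt2\,|\tau'|\le5(|x|+|t|+\|\varphi\|).
$$
Also $\|g'W\|\le n/2$. Therefore $\|A\|\le5nK$ at $s=0$.

For real $\lambda$, the matrix $X$ is anti-Hermitian. The commutator in $\dot A=X'+[X,A]$ thus generates a unitary conjugation, which preserves the norm. By (15) and (19), $\|X'\|\le2n\delta\Omega$. Integrating in $s$, we obtain
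$$
\|A\|\le5nK+2n\delta\Omega,\qquad 0\le s\le s_*.
$$
In (16), replace every $W_j$ by $W(i)$ and every $E_j(s)$ by $i$. By (19) and $|\lambda-E_j(s)|\ge3/4$, this changes $A$ by at most $\frac23n(2\eta+\delta)\Omega$. We may now apply (14) with $R_+=\frac n4W(i)$. Using $\delta\le\eta$, we find
$$
\max_{|\lambda|\le2}\|\mathcal P\|+n\omega\le C_0(5nK+4\eta n\Omega)=5C_0nK+\frac{n\Omega}{25}.
$$
Taking the maximum over $s$ gives $\Omega\le\frac{125}{24}C_0K$. Hence
$$
\max_{|\lambda|\le2}\|\mathcal P\|+n\omega\le6C_0nK,\qquad0\le s\le s_*. \tag{20}
$$

**Part 3: a bound near the branch points.** Fix $0<s\le s_*$. We apply Lemma 3 with
$$
Z=G^{-1}\Phi H,\qquad z_j=s\zeta_j,\qquad r_0=2s\delta,\qquad f_0=g'-f.
$$
Since $H^{-1}\sigma_1H=\sigma_3$, we have $Z\sigma_3Z^{-1}=S$. The identity $\Phi'=A\Phi-g'\Phi\sigma_1$ gives the required differential equation, with the traceless matrix
$$
B=\frac14\sum_j\frac{G^{-1}W_jG-\sigma_3}{\zeta-z_j}+G^{-1}\left(\mathcal P-\frac14\sum_j\frac{W_j^*}{\lambda-\overline{E_j(s)}}\right)G.
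$$
For $r_0\le|\zeta|\le r$ we have $|\zeta-z_j|\ge|\zeta|/2$ and $|\lambda-\overline{E_j(s)}|\ge1$. Using $F(s)\le\eta$ and (18)–(20), we obtain
$$
\|\zeta B\|\le\frac{n\eta}2+2r\omega\big(\|\mathcal P\|+n\omega\big)\le\frac{n\eta}2+72C_0^2nK^2r=n\eta.
$$
Lemma 3 now yields $\|S-\sigma_3\|\le13\eta$ on $|\zeta|\le r/8$.

Since $S=\sigma_3$ at $\zeta=0$, the Schwarz lemma gives
$$
F(s)\le13\eta\cdot\frac{2\delta}{r/8}\le\frac\eta2 .
$$
By continuity, $s_*=1$. Returning to the original basis by (18) and (20), we conclude that
$$
\|W(\lambda)\|\le14C_0K\qquad\text{for }|\lambda-i|\le r/8,\quad0<s\le1. \tag{21}
$$

**Part 4: integration.** Write $W(i+\zeta)=\sum_{l\ge0}W^{(l)}\zeta^l$. By (21) and Cauchy's inequality, $\|W^{(l)}\|\le14C_0K(8/r)^l$. If the power sums of the $\zeta_j$ of orders $1,\dots,m-1$ vanish, then
$$
\sum_j\zeta_jW_j=\sum_{l\ge m}s^{l-1}W^{(l-1)}\sum_j\zeta_j^{\,l}.
$$
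We have $|\sum_j\zeta_j^{\,l}|\le\delta^{l-m}\sum_j|\zeta_j|^m$ and $8\delta/r\le0.008$. Summing the geometric series, we obtain from (17)
$$
|\dot q|\le15C_0K(8/r)^{m-1}\sum_j|\zeta_j|^m .
$$
Finally, $15C_0\le C$ and $8/r\le CK^2$. Integration over $0\le s\le1$ proves (9), and the case $m=1$ is (8). ∎

## 4 Limiting behavior illustrated

In this section $\varphi=0$, and $C$ is the absolute constant of Theorem 1 for $d=1$.

### 4.1 Optimality

The next theorem addresses, in turn, the rate, the weight, and the region in (8).

**Theorem 2.** *Let $N\ge1$.*

*(a) If all $E_j$ lie on the imaginary axis, either all with $\operatorname{Im}E_j\ge1$ or all with $\operatorname{Im}E_j\le1$, then $|q_E(0,0)-q_N(0,0)|=\Delta$.*

*(b) If $E_j=i(1+\epsilon)$ for all $j$, then*
$$
\lim_{t\to\infty}\ \lim_{\epsilon\downarrow0}\ \frac{|q_E(0,t)-q_N(0,t)|}{K\Delta}=4.
$$

*(c) If the hypothesis $C\delta K^2\le1$ is replaced by $\delta K^2\le\pi^2/8$, then (8) fails for every constant.*

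*Proof.* Part (a) follows from (3).

For (b), formula (4) gives $\partial_\epsilon q_E(0,t)|_{\epsilon=0}=q_N+2t\,\partial_tq_N$. By (7), $q_N(0,t)=e^{2it}w(t)$, where $w$ is rational and tends to $(-1)^N$. Thus $tw'(t)\to0$, and the modulus of the derivative is $4t+O(1)$. Since $K\Delta=(n+t)\epsilon$, the claim follows.

For (c), take the Akhmediev $N$-breather with frequencies $\nu_j=j\nu$, evaluated at $(x,t)=(2\pi/\nu,0)$. There $\Psi(\kappa_j)=(-1)^jI$. By induction, every projector $P$ in Lemma 2 equals $P_0$, so $q_E=1+2\sum_j\operatorname{Im}\kappa_j$. As $\nu\to0$, we obtain from (7)
$$
q_E-q_N\to n-(-1)^N\ne0,\qquad K\Delta\to0,\qquad \delta K^2\to\frac{\pi^2N^2}{2n^2}<\frac{\pi^2}8 .
$$
This contradicts (8). ∎

### 4.2 A necessary and sufficient condition

**Corollary 1.** *Fix $L>0$. Consider a sequence of in-phase $N$-breathers of Akhmediev type, where $N$ may vary arbitrarily along the sequence. Then*
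$$
\sup_{|x|+|t|\le L(2N+1)}|q_E-q_N|\to0\qquad\text{if and only if}\qquad\sum_{j=1}^N\nu_j^2\to0 .
$$
*The same holds for the Kuznetsov-Ma type, with $\mu_j$ in place of $\nu_j$.*

*Proof.* In the two cases, $\Delta=\sum_j(2-\sqrt{4-\nu_j^2})$ and $\Delta=\sum_j(\sqrt{4+\mu_j^2}-2)$. The stated condition is therefore equivalent to $\Delta\to0$. The supremum is at least $\Delta$ by Theorem 2(a). Since $\delta\le\Delta$, Theorem 1 bounds it by $C(1+L)\Delta$ as soon as $C(1+L)^2\Delta\le1$. ∎

This region has the scale of the far field in [16]. For the harmonic frequencies $\nu_j=j\nu$, the exact threshold is $N^3\nu^2\to0$.

### 4.3 A corrected background

The leading error can be removed by adjusting the amplitude and wavenumber of the background.

**Corollary 2.** *Let $b+ia$ be the arithmetic mean of $E_1,\dots,E_n$. Wherever $12C\delta K^2\le1$,*
$$
\Big|q_E(x,t)-a\,e^{-2i(bx+2b^2t)}q_N\big(a(x+4bt),a^2t\big)\Big|\le9C^2K^3\sum_j|E_j-b-ia|^2 .
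$$

*Proof.* The points $(E_j-b)/a$ have mean $i$ and lie within $3\delta$ of $i$. The weight at $(a(x+4bt),a^2t)$ is at most $2K$. Apply (9) with $m=2$ and then use (4). ∎

For $q_{\rm M}$ and $q_{\rm A}$, we have $b=0$ and $a=\mathrm{AF}/3$. Each classical breather thus agrees, to fourth order in its parameter, with the Peregrine soliton of the same peak height.

Table 1 collects these estimates and two higher-order examples.

| Solution | Compared with | Error bound | Region |
|---|---|---|---|
| $q_{\rm M}$ | $q_{\rm P}$ | $\mu^2(1+R)$ | $1+R\lesssim1/\mu$ |
| $q_{\rm A}$ | $q_{\rm P}$ | $\nu^2(1+R)$ | $1+R\lesssim1/\nu$ |
| $q_{\rm M}$ | $a\,q_{\rm P}(ax,a^2t)$ | $\mu^4(1+R)^3$ | $1+R\lesssim1/\mu$ |
| $q_{\rm A}$ | $a\,q_{\rm P}(ax,a^2t)$ | $\nu^4(1+R)^3$ | $1+R\lesssim1/\nu$ |
| $N$-breather, $\nu_j=j\nu$ | $q_N$ | $N^2\nu^2(N+R)$ | $N+R\lesssim1/\nu$ |
| $N$-breather, $\kappa_j=i+\delta e^{2\pi ij/N}$ | $q_N$ | $N(C\delta)^NK^{2N-1}$ | $K\lesssim\delta^{-1/2}$ |

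**Table 1.** Consequences of Theorem 1 and Corollary 2, with $R=|x|+|t|$. Absolute constant factors are omitted. The last row uses (9) with $m=N$.

## 5 Conclusion

We have extended the pointwise Peregrine limit of [6] to a quantitative theorem for multi-breathers and finite-gap solutions with any odd number of upper branch points. For in-phase solutions, the constant is independent of the order, and the rate, the weight, and the region of validity are optimal up to absolute factors. The theorem also gives an exact criterion for convergence when the order grows, and faster convergence when power sums of the displacements vanish.

We have not optimized the numerical constant. With phase shifts, it depends on the degree of $\varphi$. Theorem 1 therefore covers arbitrary shifts at each fixed order, and it is uniform in the order when that degree is bounded. Uniformity for phase polynomials of unbounded degree is left open.
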